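# An exact Vinen law for turbulence in rotating Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of rotating condensates show an incompressible kinetic energy spectrum close to $k^{-1}$, which has been attributed to random vortex positions. Here we prove this law, with its amplitude, for the three-dimensional rotating Gross-Pitaevskii equation in a cylindrical harmonic trap. For $N$ atoms rotating at angular velocity $\Omega$, the spectrum between the intervortex scale $\ell$ and the healing length $\xi$ converges to $N\hbar\Omega/k$, in the mean over $\ln k$, as $\ell/\xi\to\infty$. This holds at all times for every solution whose energy above the ground state is small compared with $N\hbar\Omega\ln(\ell/\xi)$, and that threshold is optimal. Nothing is assumed about the positions, shapes or signs of the vortices. At much higher energies the same law remains a lower bound at each scale. We also bound the energy in three-dimensional motions.

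## I. Introduction

Turbulent superfluids can share the Kolmogorov spectrum of classical fluids, but they can also display a $k^{-1}$ spectrum, associated with the Vinen regime [1,2]. Amette Estrada, Brachet, and Mininni found this scaling in simulations of rotating Bose-Einstein condensates [3], where classical rotating turbulence would suggest $k^{-2}$. They explained it by adding the fields of parallel vortices and dropping the interference terms, on the grounds that the positions are random. Later simulations examined the decay to thermalized lattices [4], the dependence on the rotation regime [5], and forced flows, where a short range consistent with $k^{-2}$ was reported [6].

It is well known that a straight vortex has a $k^{-1}$ spectrum, and the spectrum of a prescribed set of vortices can be computed [1,7]. Such calculations assume the form of the flow. They do not show that a solution keeps this form while its vortices bend, reconnect, nucleate and emit sound.

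Rigorous work has mostly concerned the total energy. The vortex-ball bounds of Jerrard and Sandier [8,9] lead to the logarithmic vortex energy of two-dimensional rotating ground states [10,11], and Serfaty and Tice refined them into Lorentz-space estimates [12]. To our knowledge, the distribution of this energy over wave numbers has not been established for three-dimensional states out of equilibrium.

In this work we prove that

$$E(k)\simeq \frac{N\hbar\Omega}{k},\qquad \ell^{-1}\ll k\ll \xi^{-1}, \tag{1}$$

in a sense made precise below. The amplitude is the one suggested by the single-vortex spectrum and Feynman's vortex density [13]. What is new is that Eq. (1) holds for all states below a sharp energy threshold, and hence for all times, with a controlled error. Disorder is not needed.

The proof has two steps. Quantization of circulation forces a minimum energy into each scale. These minima add up to the ground state energy, so only the excess energy is available to distort the spectrum.

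Several ingredients have precedents. The mean square circulation on circles was related to the spectrum in Ref. [14], and its scaling below the intervortex distance was studied in Ref. [15]. Averaging over all circles is in the spirit of the Fefferman–de la Llave decomposition [16]. Bounding a second moment by integrality goes back to Yamada [17], and our treatment of circles that meet a vortex core adapts an idea of Jerrard [8].

## II. Methods

### A. The rotating condensate

We consider

$$i\hbar\partial_t\psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+g|\psi|^2+\frac{m\omega_\perp^2x_\perp^2}{2}-\Omega J_z\Big]\psi , \tag{2}$$

with $g>0$ and $0<\Omega<\omega_\perp$. Here $\mathbf x_\perp\in\mathbb R^2$ and, as in Ref. [3], $z$ is periodic. Its period $H$ is arbitrary. The only property of the dynamics we use is the conservation of energy and of $N=\int|\psi|^2$.

The Thomas-Fermi density is $n_0a_+$, where $a=1-x_\perp^2/R^2$ and $a_\pm=\max(\pm a,0)$. Its parameters are fixed by $gn_0=m(\omega_\perp^2-\Omega^2)R^2/2$ and $N=\pi n_0R^2H/2$. We define

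$$\ell=\sqrt{\frac{\hbar}{m\Omega}},\quad \xi=\frac{\hbar}{\sqrt{2mgn_0}},\quad \epsilon=\frac{\xi}{\ell},\quad \Lambda=\ln\frac1\epsilon,\quad N_v=\frac{R^2}{\ell^2}.$$

Thus $N_v$ is Feynman's estimate of the number of vortices. We assume $\epsilon\le1/4$ and $N_v\geq1$.

From now on $\hbar=m=\Omega=1$, so that $\ell=1$. We also rescale $\psi$ so that $n_0=1$, which leaves energies per atom unchanged. The region $a>0$ then has volume $2N$ and volume element $2N\,da$, and

$$\epsilon^2R^2=(\omega_\perp^2-1)^{-1}. \tag{3}$$

The symbol $\|\cdot\|$ is the $L^2$ norm, and $C$ denotes absolute constants unless stated otherwise.

### B. Energy components

Let $\mathbf A=\hat z\times\mathbf x$ and $D=\nabla-i\mathbf A$. Up to a constant fixed by $N$, the conserved energy is

$$G=\tfrac12\|D\psi\|^2+U,\qquad U=\frac1{4\epsilon^2}\int\big[(|\psi|^2-a_+)^2+2a_-|\psi|^2\big]. \tag{4}$$

A *state* is any $\psi$ with $\|\psi\|^2=N$ and finite $G$. With $G_0$ the infimum of $G$ over states, we set

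$$\Delta E=G-G_0,\qquad K=G/N .$$

Both are constants of motion. The lowest Landau level bound $\|D\psi\|^2\ge2N$ gives $K\ge1$.

The density-weighted velocity in the rotating frame is $\mathbf w=\mathrm{Im}(\psi^*D\psi)/|\psi|$, with $\mathbf w=0$ where $\psi=0$. Almost everywhere, $|D\psi|^2=|\mathbf w|^2+|\nabla|\psi||^2$. The Helmholtz decomposition of $\mathbf w$ [1] then splits $G$ into nonnegative parts,

$$G=E^{\rm i}+E^{\rm c}+E^{\rm q}+U, \tag{5}$$

where $E^{\rm i}=\|\mathbf w^{\rm i}\|^2/2$ and $E^{\rm c}=\|\mathbf w^{\rm c}\|^2/2$ are the incompressible and compressible kinetic energies, and $E^{\rm q}=\|\nabla|\psi|\|^2/2$. The spectrum $E(k)\,dk$ is the part of $E^{\rm i}$ in the spherical shell $(k,k+dk)$. We write $\int_{\mathbf k}$ for $H^{-1}\sum_{k_z}\int d^2k_\perp/(2\pi)^2$.

### C. Circulation and spectra

Let $\boldsymbol\gamma(s)$ be a circle through the origin, parametrized by arc length, with radius $r$ and unit normal $\mathbf n$. We define

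$$\Gamma(\mathbf x)=\oint\mathbf w(\mathbf x+\boldsymbol\gamma)\cdot\boldsymbol\gamma'\,ds,\qquad S_{\mathbf n}(r)=\frac{\|\Gamma\|^2}{4\pi^2r^2}.$$

Put $k_n=|\mathbf n\times\mathbf k|$ and $\mathbf t=\mathbf n\times\mathbf k/k_n$. The Fourier transform of the disc has modulus $2\pi r|J_1(k_nr)|/k_n$, so the theorems of Stokes and Parseval give

$$S_{\mathbf n}(r)=\int_{\mathbf k}|\hat{\mathbf w}\cdot\mathbf t|^2J_1^2(k_nr),\qquad \int_0^\infty S_{\mathbf n}\frac{dr}r=\frac12\int_{\mathbf k}|\hat{\mathbf w}\cdot\mathbf t|^2 . \tag{6}$$

We used $\int_0^\infty J_1^2(s)\,ds/s=1/2$.

Let $\langle\cdot\rangle$ denote the average over $\mathbf n$ on the unit sphere. Rotating $\mathbf n$ about $\mathbf k$ averages $|\hat{\mathbf w}\cdot\mathbf t|^2$ to $|\hat{\mathbf w}^{\rm i}|^2/2$. Therefore

$$S(r)\equiv2\langle S_{\mathbf n}(r)\rangle=\int_0^\infty W(kr)E(k)\,dk,\qquad W(s)=\int_0^\pi J_1^2(s\sin\theta)\sin\theta\,d\theta . \tag{7}$$

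The Weber–Schafheitlin integral [18] states that, for real $\tau$,

$$\int_0^\infty \frac{J_1^2(s)}{s^{1+i\tau}}ds=\frac{\mathsf\Gamma(1+i\tau)\,\mathsf\Gamma(1-i\tau/2)}{2^{1+i\tau}\,\mathsf\Gamma(1+i\tau/2)^2\,\mathsf\Gamma(2+i\tau/2)},$$

where $\mathsf\Gamma$ is Euler's function. Multiplying by $\int_0^\pi\sin^{1+i\tau}\theta\,d\theta$ and using the duplication formula gives

$$\int_0^\infty W(s)s^{-i\tau}\frac{ds}s=\frac{\mathsf\Gamma(1-i\tau/2)}{(1+i\tau)\,\mathsf\Gamma(2+i\tau/2)}. \tag{8}$$

This equals $1$ at $\tau=0$ and never vanishes. Thus $S(r)$ is a normalized average of the compensated spectrum $kE(k)$ around $k\sim1/r$, and $\int_0^\infty S\,dr/r=E^{\rm i}$. In our units, Eq. (1) corresponds to $S\simeq N$.

### D. Quantization on a circle

The circulation of $\mathbf w$ is not quantized, because the density varies. The following lemma controls the defect, even when the circle crosses a vortex core.

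**Lemma 1.** *Let $\psi$ be of class $H^1$ on a circle through $\mathbf x$. Set*

$$f=|\psi(\mathbf x)|,\qquad \Phi=\oint\mathbf A\cdot d\mathbf l,\qquad I=\oint\big||\psi|-f\big|\,|D\psi|\,ds .$$

*Then*

$$\Gamma^2\ge f^2\Phi(2\pi-\Phi)+2(\pi-\Phi)f\Gamma-8\pi I. \tag{9}$$

*Proof.* The case $f=0$ is trivial. Otherwise put $y=\Gamma/f+\Phi$, so that Eq. (9) reads $f^2y(2\pi-y)\le8\pi I$. For every real $y$,

$$y(2\pi-y)\le\min\{\pi^2,\ 2\pi\,\mathrm{dist}(y,2\pi\mathbb Z)\}.$$

Suppose $|\psi|\le f/3$ somewhere on the circle. Since $|D\psi|\ge|\partial_s|\psi||$, the integral $I$ is at least the total variation of $(|\psi|-f)^2/2$. That variation is at least $4f^2/9$. Hence $\pi^2f^2\le9\pi^2I/4\le8\pi I$.

Otherwise $|\psi|>f/3$ on the whole circle, and $\psi$ has an integer winding number $d$ with $\oint\mathbf w\cdot d\mathbf l/|\psi|=2\pi d-\Phi$. Then

$$|y-2\pi d|=\Big|\oint\Big(\frac1f-\frac1{|\psi|}\Big)\mathbf w\cdot d\mathbf l\Big|\le\frac{3I}{f^2},$$

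so $f^2y(2\pi-y)\le6\pi I$. ∎

We now integrate over $\mathbf x$. Write $\delta_{\mathbf h}F=F(\cdot+\mathbf h)-F$.

**Lemma 2.** *Let $\psi$ and $D\psi$ be square integrable, let $0\le\chi\le1$ be Lipschitz, and let $r\le1$. Then*

$$S_{\mathbf n}(r)\ge|n_z|(1-|n_z|r^2)\int\chi|\psi|^2-\frac{5B}{r}\|D\psi\|, \tag{10}$$

*where $B=\sup_{|\mathbf h|\le2r}\|\chi\,\delta_{\mathbf h}|\psi|\,\|+2r\|\nabla\chi\|_\infty\|\psi\|$.*

*Proof.* Orient the circle so that $n_z\ge0$. Then $\Phi=2\pi n_zr^2$ and $|\pi-\Phi|\le\pi$. By Fubini's theorem, Lemma 1 applies for almost every $\mathbf x$. We multiply Eq. (9) by $\chi(\mathbf x)$ and integrate.

Since $|\boldsymbol\gamma|\le2r$, the Cauchy-Schwarz inequality gives $\int\chi I\le2\pi rB\|D\psi\|$.

For the term linear in $\Gamma$, let $F=\chi|\psi|$, which satisfies $\|\delta_{\boldsymbol\gamma}F\|\le B$. Because $\oint\boldsymbol\gamma'ds=0$,

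$$\int F\,\Gamma=-\oint ds\;\boldsymbol\gamma'\cdot\int(\delta_{\boldsymbol\gamma}F)(\mathbf x)\,\mathbf w(\mathbf x+\boldsymbol\gamma)\,d^3x .$$

Its modulus is also at most $2\pi rB\|D\psi\|$. Therefore

$$\|\Gamma\|^2\ge\Phi(2\pi-\Phi)\int\chi|\psi|^2-20\pi^2rB\|D\psi\|,$$

which is Eq. (10). ∎

Lemma 2 involves neither the trap nor the interaction.

### E. Vortex arrays

An upper bound on $G_0$ follows from a standard trial state (compare Ref. [10]). Take a pattern of points $\mathbf p_j$ in the plane, periodic on a square of area $\pi q^2$ with $q$ an integer. Give them charges $d_j=\pm1$ that sum to $q^2$ in each period. Let $h$ be the periodic solution of $\nabla^2h=2\pi\sum_jd_j\delta(\mathbf x_\perp-\mathbf p_j)-2$.

The circulations of $\hat z\times\nabla h+\mathbf A$ are multiples of $2\pi$, so this field is the gradient of a phase $\vartheta$. We set

$$u=\min\{1,\ \mathrm{dist}(\mathbf x_\perp,\{\mathbf p_j\})/\epsilon\}\,e^{i\vartheta},\qquad \sigma=\min\{\sqrt{a_+},\ a_+/\sqrt\epsilon\},\qquad \psi=c\,\sigma u, \tag{11}$$

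where $c$ fixes the norm.

Near $\mathbf p_j$, the function $h$ is $d_j\ln|\mathbf x_\perp-\mathbf p_j|$ plus a smooth term. For a fixed pattern, each vortex thus contributes $\pi\Lambda+O(1)$ to the planar integral of $|Du|^2/2$. Let $\bar e$ be the mean of $|Du|^2/2$ over a period.

The cores occupy a volume $O(\epsilon^2N)$. Also, $\sigma^2$ differs from $a_+$ by at most $\epsilon$, on a volume $2\epsilon N$. Hence $c^2=1+O(\epsilon^2)$ and $U=O(N)$. For the kinetic energy we use

$$|D(\sigma u)|^2=\sigma^2|Du|^2+|u|^2|\nabla\sigma|^2+\tfrac12\nabla\sigma^2\cdot\nabla|u|^2 .$$

Since $|\nabla\sigma^2|\le4/R$, the three terms integrate to $2\bar eN[1+O(1/R)]$, $O(N\Lambda/R^2)$ and $O(N\epsilon/R)$. When $\bar e=O(\Lambda)$ this gives

$$G\le\bar eN+CN(1+\Lambda/R), \tag{12}$$

with $C$ depending on the pattern. Any fixed pattern of positive vortices has $\bar e=\Lambda+O(1)$. The square lattice, $q=1$, yields

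$$G_0\le N\Lambda+CN(1+\Lambda/R). \tag{13}$$

## III. Results

### A. A lower bound at every scale

**Theorem 1.** *For every state, every direction $\mathbf n$, and every $0<r\le1$,*

$$S_{\mathbf n}(r)\ge N\Big\{|n_z|-C\Big[r^2+\Big(\frac{\epsilon K}r\Big)^{4/5}+\Big(\frac K{N_v}\Big)^{1/3}\Big]\Big\}. \tag{14}$$

*The same bound holds for $S(r)$ with $|n_z|$ replaced by $1$.*

*Proof.* Let $\eta=(\epsilon K/r)^{2/5}+(K/R^2)^{1/6}$. We may assume $\eta\le1/4$, since otherwise the right side of Eq. (14) is negative for large $C$. By the choice of $\eta$,

$$\epsilon\sqrt K\le\epsilon K/r\le\eta^{5/2},\qquad 1/R\le\sqrt K/R\le\eta^3 .$$

In Lemma 2 take $\chi=0$ for $a\le\eta$, $\chi=1$ for $a\ge2\eta$, and $\chi$ linear in $a$ in between. Then $|\nabla\chi|\le2/(\eta R)$. A displacement $|\mathbf h|\le2$ from the support of $\chi$ changes $a$ by at most $8/R\le\eta/2$, so it stays in the region $a\ge\eta/2$. In that region,

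$$\big||\psi|-\sqrt a\big|\le\sqrt{2/\eta}\;\big||\psi|^2-a\big|,\qquad|\nabla\sqrt a|\le\sqrt{2/\eta}\,/R .$$

Equation (4) gives $\||\psi|^2-a_+\|\le2\epsilon\sqrt{KN}$ and $\|D\psi\|\le\sqrt{2KN}$. It follows that $B\le C\sqrt N\,[\epsilon\sqrt{K/\eta}+r/(\eta R)]$, and so

$$\frac Br\|D\psi\|\le CN\Big[\frac{\epsilon K}{r\sqrt\eta}+\frac{\sqrt K}{\eta R}\Big]\le CN\eta^2 .$$

The layer $0<a<2\eta$ has Thomas-Fermi mass $4\eta^2N$. By the Cauchy-Schwarz inequality,

$$\int\chi|\psi|^2\ge N(1-4\eta^2)-\sqrt{2N}\cdot2\epsilon\sqrt{KN}\ge N(1-C\eta^2).$$

Substitution in Eq. (10) proves Eq. (14). The bound for $S$ follows from $\langle|n_z|\rangle=1/2$. ∎

In physical units, $S\ge[1-o(1)]N\hbar\Omega$ at every scale $K\xi\ll r\ll\ell$, provided $K\ll N_v$. The ratio $K/N_v$ is a squared Rossby number built from the total energy $G$. The theorem therefore allows turbulent energies far above that of the vortex lattice.

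Since $W\le1$, we also have $S\le KN$. A power law $S\propto r^p$ with $p\neq0$ can thus span at most a factor of order $K^{1/|p|}$ within this range. The classical spectra $k^{-2}$ and $k^{-5/3}$ correspond to $p=1$ and $p=2/3$. When $K=O(\Lambda)$, each can span only a power of $\ln(\ell/\xi)$.

We will need the integrated form of the bound. Define

$$\mathcal R=N\big[1+\ln K+\Lambda(K/N_v)^{1/3}\big]. \tag{15}$$

Using $S_{\mathbf n}\ge0$ for $r<\epsilon K$ and Eq. (14) for larger $r$, we obtain

$$\int_\epsilon^1(N|n_z|-S_{\mathbf n})_+\frac{dr}r\le C\mathcal R,\qquad\int_\epsilon^1(N-S)_+\frac{dr}r\le C\mathcal R . \tag{16}$$

### B. The $k^{-1}$ subrange

The total deviation from Eq. (1), including all incompressible energy outside the subrange, is

$$X=\int_0^\infty\big|S(r)-N\mathbf 1_{[\epsilon,1]}(r)\big|\frac{dr}r .$$

**Theorem 2.** *Every state satisfies*

$$\big|X+E^{\rm c}+E^{\rm q}+U-\Delta E\big|\le C\mathcal R . \tag{17}$$

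*In particular, along any solution of Eq. (2), $X(t)\le\Delta E+C\mathcal R$ for all $t$.*

*Proof.* From $|y|=y+2(-y)_+$ we have

$$X=E^{\rm i}-N\Lambda+2\int_\epsilon^1(N-S)_+\frac{dr}r .$$

By Eqs. (5) and (16), $X+E^{\rm c}+E^{\rm q}+U=G-N\Lambda+O(\mathcal R)$. It remains to show that $G_0=N\Lambda+O(\mathcal R)$.

The upper bound is Eq. (13), because $1/R\le(K/N_v)^{1/3}$. For the lower bound, take any state with energy $G'\le G$. Since $\mathcal R$ increases with $K$, Eq. (16) applied to that state gives $G'\ge N\Lambda-C\mathcal R$. Taking the infimum completes the proof. ∎

At fixed $\Omega/\omega_\perp$, Eq. (3) gives $N_v\propto\epsilon^{-2}$. If also $K=O(\Lambda)$, the remainder is $O(N\ln\Lambda)$, while the subrange holds an energy $N\Lambda$.

More generally, consider any sequence of parameters and initial states with

$$\Lambda\to\infty,\qquad N_v/\Lambda\to\infty,\qquad\Delta E/(N\Lambda)\to0 . \tag{18}$$

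The second condition says that $\Omega$ is much larger than the critical frequency $\Omega_c=(5\hbar/2mR^2)\ln(R/\xi)$ used in Ref. [3]. In this limit Eq. (13) gives $K=O(\Lambda)$, so $\mathcal R$ and $X$ are $o(N\Lambda)$. We can then replace the window $W$ by sharp shells.

**Theorem 3.** *Fix $\lambda>1$. In the limit (18), solutions of Eq. (2) satisfy*

$$\sup_t\ \frac1\Lambda\int_1^{1/\epsilon}\Big|\frac1{N\ln\lambda}\int_k^{\lambda k}E(k',t)\,dk'-1\Big|\frac{dk}k\longrightarrow0 . \tag{19}$$

*Proof.* Let $\mu$ be the measure $E(k)\,dk$ in the variable $s=\ln k$. Let $V(s)=W(e^{-s})$, $P=\mathbf 1_{[0,\Lambda]}$ and $\varphi=\mathbf 1_{[-\ln\lambda,0]}/\ln\lambda$. Then $X=\|V*\mu-NP\|_1$, and it suffices to show that $\|\varphi*\mu-NP\|_1=o(N\Lambda)$.

Wiener's theorem [19] states that if $V\in L^1(\mathbb R)$ has a nowhere vanishing Fourier transform, the functions $b*V$ with $b\in L^1$ are dense in $L^1$. By Eq. (8) it applies here. Given $\tau>0$, choose $b$ with $\|\varphi-b*V\|_1\le\tau$, which implies $|\int b-1|\le\tau$. Then

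$$\|\varphi*\mu-NP\|_1\le\tau E^{\rm i}+\|b\|_1X+N\|b*P-P\|_1,$$

$$\|b*P-P\|_1\le\tau\Lambda+2\int|b(s)|\min(|s|,\Lambda)\,ds .$$

The last integral is $o(\Lambda)$ by dominated convergence. Moreover $E^{\rm i}\le N\Lambda+X$, and $b$ depends only on $\lambda$ and $\tau$. The upper limit of the left side of Eq. (19) is therefore at most $2\tau$, and $\tau$ is arbitrary. ∎

This is the precise form of Eq. (1). Its amplitude does not depend on the interaction strength or the trap frequency.

The hypothesis covers the ground state. By Eq. (12) it also covers every fixed periodic pattern of positive vortices, however irregular within its period, together with all the subsequent evolution. So ordered and disordered arrays obey the same law. The peaks seen in the lattice spectrum of Ref. [3] do not contradict this, since at $k\ell\gg1$ a shell of fixed relative width contains many Bragg peaks.

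### C. Two-dimensionalization

The incompressible energy associated with horizontal vorticity is

$$E_{\rm 3D}=\frac12\int_{\mathbf k}\frac{|(\mathbf k\times\hat{\mathbf w})_\perp|^2}{k^2}.$$

It vanishes exactly when $\mathbf w^{\rm i}$ is horizontal and independent of $z$.

**Theorem 4.** *Every state satisfies $E_{\rm 3D}\le3\Delta E+C\mathcal R$.*

*Proof.* Use the orthonormal frame $\mathbf e_1\parallel\hat z\times\mathbf k$, $\mathbf e_2=\hat{\mathbf k}\times\mathbf e_1$, $\hat{\mathbf k}$. Write $\hat z=\alpha\mathbf e_2+\beta\hat{\mathbf k}$ and $\hat{\mathbf w}^{\rm i}=w_1\mathbf e_1+w_2\mathbf e_2$. Then

$$E_{\rm 3D}=\frac12\int_{\mathbf k}\big(\beta^2|w_1|^2+|w_2|^2\big).$$

If $(\theta,\phi)$ are the polar angles of $\mathbf n$ in this frame, then $n_z=\alpha\sin\theta\sin\phi+\beta\cos\theta$ and $\hat{\mathbf w}\cdot\mathbf t=w_1\sin\phi-w_2\cos\phi$. Averaging over the sphere gives

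$$4\langle n_z^2|\hat{\mathbf w}\cdot\mathbf t|^2\rangle=\Big(1-\frac{\beta^2}3\Big)|w_1|^2+\frac{1+\beta^2}3|w_2|^2\le|\hat{\mathbf w}^{\rm i}|^2-\frac{\beta^2|w_1|^2+|w_2|^2}3 .$$

By Eqs. (6) and (16), $\frac12\int_{\mathbf k}|\hat{\mathbf w}\cdot\mathbf t|^2\ge N\Lambda|n_z|-C\mathcal R$ for each $\mathbf n$. We multiply by $4n_z^2$ and average, using $\langle|n_z|^3\rangle=1/4$. The result is

$$E^{\rm i}-E_{\rm 3D}/3\ge N\Lambda-C\mathcal R .$$

Since $E^{\rm i}\le G\le N\Lambda+\Delta E+C\mathcal R$, the claim follows. ∎

In the limit (18), $E^{\rm i}/(N\Lambda)\to1$ and $E_{\rm 3D}/E^{\rm i}\to0$, uniformly in time. The flow stays quasi-two-dimensional, and only a vanishing fraction of its incompressible energy can be converted into sound. Both conclusions agree qualitatively with Refs. [3,4].

### D. Local spectra and the laboratory velocity

Spectra are often computed from the laboratory-frame field $\mathbf w+|\psi|\mathbf A$ [4]. The law holds for this field too, once the edge of the cloud is masked.

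Let $\zeta=\zeta_0(\mathbf x_\perp/R)$, where $\zeta_0\geq0$ is a fixed nonzero smooth function with compact support in the open unit disc. Let $N_\zeta=\int\zeta^2a_+$.

**Corollary.** *In the limit (18), Eq. (19) holds for the incompressible spectrum of $\zeta\mathbf w$, with $N_\zeta$ in place of $N$. If $\Omega/\omega_\perp$ stays bounded away from $1$, it also holds for $\zeta(\mathbf w+|\psi|\mathbf A)$.*

*Proof.* Constants may now depend on $\zeta_0$. By homogeneity we may assume $\zeta\le1/2$.

The field $\zeta\mathbf w$ is the weighted velocity of the wave function $\zeta\psi$. We repeat the proof of Theorem 1 with Lemma 2 applied to $\zeta\psi$. This increases $B$ by at most $Cr\sqrt N/R$ and $\|D\psi\|$ by at most $C\sqrt N/R$, and both changes are absorbed in the existing errors. So Eq. (16) holds for $\zeta\mathbf w$ with $N_\zeta$ in place of $N$.

The same argument applies to $\sqrt{1-\zeta^2}\,\mathbf w$, whose energy is therefore at least $(N-N_\zeta)\Lambda-C\mathcal R$. Subtracting this from $G$ gives $\|\zeta\mathbf w\|^2/2\le N_\zeta\Lambda+o(N\Lambda)$. The identity for $X$ in the proof of Theorem 2, followed by the proof of Theorem 3, yields the first claim.

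For the second claim, write

$$\zeta|\psi|\mathbf A=\zeta(|\psi|-\sqrt a)\mathbf A+\zeta\sqrt a\,\mathbf A .$$

The first term has squared norm at most $C\epsilon^2R^2U$, which is $o(N\Lambda)$ by Eqs. (3) and (17). The second has bounded gradient and is supported in a volume $2N$, so its energy at $k\ge1$ is $O(N)$. By the Cauchy-Schwarz inequality, adding these fields changes the left side of Eq. (19) by $o(1)$. ∎

### E. Optimality of the energy threshold

The last condition in Eq. (18) cannot be weakened to $\Delta E\le\nu N\Lambda$ for any fixed $\nu>0$.

Fix $q$, and let $\Lambda\to\infty$ and $N_v/\Lambda\to\infty$. In Eq. (11) take the square lattice, and add one vortex-antivortex pair of separation $\sqrt\epsilon$ in each period of area $\pi q^2$, at a fixed distance from the lattice points. The pair adds $2\pi\ln(\sqrt\epsilon/\epsilon)+O(1)=\pi\Lambda+O(1)$ to the energy per period. The estimates leading to Eq. (12) are unchanged, so

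$$G\le[1+q^{-2}+o(1)]N\Lambda. \tag{20}$$

Now let $\Lambda\epsilon\le r\le\sqrt\epsilon/\Lambda$, and fix a small $\tau>0$. Consider the circles whose horizontal projection encloses $\mathbf p_j$ and stays at least $\tau r$ away from it. Their base points fill a volume of at least $H(\pi|n_z|-C\tau)r^2$, and these sets are disjoint for different $j$.

On such a circle $|u|=1$ and $|\nabla h|\le C/(\tau r)$, while $\sigma$ varies by $o(1)$. Hence $\Gamma=2\pi d_j\sigma(\mathbf p_j)+o(1)$. We also have $H\sum_j\sigma(\mathbf p_j)^2=[1+2q^{-2}+o(1)]N/\pi$. As $\tau$ is arbitrary, it follows that $S\ge[1+2q^{-2}-o(1)]N$ in this range.

Together with Eq. (16), this bounds $S$ from below by

$$S_*(r)=\begin{cases}(1+2q^{-2})N,&\epsilon<r<\sqrt\epsilon,\\ N,&\sqrt\epsilon<r<1,\end{cases}$$

up to an error $o(N\Lambda)$ in $L^1(dr/r)$. The integral of $S_*$ already exhausts Eq. (20). Therefore $S=S_*$ to the same accuracy, and $\Delta E=[q^{-2}+o(1)]N\Lambda$.

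The compensated spectrum thus has two different plateaus, and no single law proportional to $k^{-1}$ describes the subrange. Since $q$ can be as large as we like, the threshold is optimal.

## IV. Conclusions

The $k^{-1}$ spectrum of a rotating condensate follows from quantized circulation and energy conservation. Each factor of $e$ in scale between $\xi$ and $\ell$ must hold an energy of about $\hbar\Omega$ per atom. When the excess energy is small compared with $N\hbar\Omega\ln(\ell/\xi)$, this minimum is attained at almost all of these scales, at every time, and the flow is quasi-two-dimensional. This replaces the random-position argument of Ref. [3] by a theorem with an exact amplitude and a sharp range of validity. Because the ground state obeys the same law, a $k^{-1}$ slope at $k\ell\gg1$ is not by itself evidence of disorder or of a cascade.

The results are asymptotic, and we have not optimized the constants or the remainder $\mathcal R$. The parameters quoted in Ref. [3] give $\Lambda\approx2.5$, so the bounds are not quantitative predictions for those runs. Equation (17) also leaves open how the excess energy is shared among large-scale flow, vortex deformations and sound. The inverse cascade and the anisotropic wave emission reported in Ref. [3] concern that partition, which requires dynamical information beyond conservation laws.

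## References

[1] C. Nore, M. Abid, and M. E. Brachet, Phys. Fluids **9**, 2644 (1997).

[2] A. S. Bradley, T. W. Neely, X. Yu, and B. P. Anderson, *Turbulence in quantum gases: vortices, waves, and cascades*, arXiv:2607.22244.

[3] J. Amette Estrada, M. E. Brachet, and P. D. Mininni, Phys. Rev. A **105**, 063321 (2022), arXiv:2201.11810.

[4] J. Amette Estrada, M. E. Brachet, and P. D. Mininni, *Thermalized Abrikosov lattices from decaying turbulence in rotating BECs*, arXiv:2208.13822.

[5] J. Amette Estrada, M. E. Brachet, and P. D. Mininni, *The many faces of rotating quantum turbulence*, arXiv:2506.16358.

[6] Y. Sano and M. Tsubota, *Emergence of isotropy in rotating turbulence of Bose-Einstein condensates*, arXiv:2312.03968.

[7] A. S. Bradley and B. P. Anderson, Phys. Rev. X **2**, 041001 (2012).

[8] R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999).

[9] E. Sandier, J. Funct. Anal. **152**, 379 (1998).

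[10] M. Correggi and J. Yngvason, *Energy and vorticity in fast rotating Bose-Einstein condensates*, arXiv:0806.3191.

[11] M. Correggi, F. Pinsker, N. Rougerie, and J. Yngvason, *Critical rotational speeds for superfluids in homogeneous traps*, arXiv:1108.5429.

[12] S. Serfaty and I. Tice, *Lorentz space estimates for the Ginzburg-Landau energy*, arXiv:0705.1094.

[13] A. L. Fetter, Rev. Mod. Phys. **81**, 647 (2009).

[14] V. S. L'vov, S. V. Nazarenko, and O. Rudenko, Phys. Rev. B **76**, 024520 (2007), Appendix B.

[15] N. P. Müller, J. I. Polanco, and G. Krstulovic, Phys. Rev. X **11**, 011053 (2021).

[16] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986).

[17] M. Yamada, Prog. Theor. Phys. **25**, 579 (1961).

[18] *NIST Digital Library of Mathematical Functions*, Eq. 10.22.57.

[19] N. Wiener, Ann. Math. **33**, 1 (1932).
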